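\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\B}{\mathrm{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Extension with partially vanishing trace]{A short proof of the extension theorem for functions with partially vanishing trace}
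\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtel, Brown, Haller, and Tolksdorf constructed an extension operator for Sobolev functions on an open set $\Omega\subseteq\IR^d$ that vanish on a closed set $D\subseteq\partial\Omega$. They assume an $(\eps,\delta)$-condition relative to $\partial\Omega\setminus D$, a diameter condition, and a bound on quasihyperbolic distances. We give a short proof of their theorem, for all orders and all $1\le p<\infty$, starting from Poincar\'e's inequality on balls. The extension is the limit of a recursion over dyadic scales, and a single estimate yields both its boundedness and its weak differentiability across the boundary. The proof also shows that the quasihyperbolic condition can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In a mixed boundary value problem on an open set $\Omega\subseteq\IR^d$, a Dirichlet condition is imposed on a closed set $D\subseteq\partial\Omega$, while the Neumann part $\Gamma=\partial\Omega\setminus D$ is left free. Many properties of the associated Sobolev spaces $\W^{k,p}_D(\Omega)$ are obtained by first extending their elements to $\IR^d$.

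In the absence of boundary conditions, extension operators are due to Calder\'on~\cite{Calderon} and Stein~\cite{Stein} for Lipschitz domains and to Jones~\cite{Jones} for $(\eps,\delta)$-domains. Weighted and degree-independent versions were found by Chua~\cite{Chua} and Rogers~\cite{Rogers}. Across $D$ one can extend by zero, so no regularity should be needed there. Brewster, Mitrea, Mitrea, and Mitrea~\cite{BMMM} made this precise by gluing Jones operators in charts that cover a neighborhood of $\overline\Gamma$. Bechtel, Brown, Haller, and Tolksdorf~\cite{BBHT} dispensed with the charts. They ask that nearby points of $\Omega$ be joined by curves that keep away from $\Gamma$. These curves may cross $D$, but have to remain at bounded quasihyperbolic distance from $\Omega$. For fractional smoothness below one, see~\cite{Bechtel}.

The proof in~\cite{BBHT}, which is the only one we know of, follows the plan of Jones. The extension is defined and estimated outside $\overline\Omega$. One then has to show that it fits together with the given function, and this takes a density theorem with a long construction of its own.

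Here we work on all of $\IR^d$ from the start. At each dyadic scale $r$ we replace the function near $\Gamma$ by local polynomial approximations, and we use the result to overwrite the previous stage in a neighborhood of $\Gamma$ of width comparable to $r$. For smooth data every stage is smooth on $\IR^d$. The Sobolev norm of the newly written part is controlled by the norm of the data in a layer where $\dist(\cdot,\Gamma)$ is comparable to $r$. These layers have bounded overlap, so the stages form a Cauchy sequence, and its limit is the extension.

We state the result with the terminology of~\cite{BBHT}.

\begin{definition}
An \emph{extension operator} is a linear map $E$ that assigns to each $f\in\L^1_\loc(\Omega)$ a measurable function $Ef$ on $\IR^d$ whose restriction to $\Omega$ equals $f$ almost everywhere.
\end{definition}

\begin{theorem}\label{Thm}
Suppose that the pair $(\Omega,D)$ satisfies Assumption~\ref{Ass}, and let $k\ge0$ be an integer. There is a single extension operator $E$ that maps $\W^{\ell,p}_D(\Omega)$ into $\W^{\ell,p}_D(\IR^d)$ for every $\ell\in\{0,\dots,k\}$ and every $p\in[1,\infty)$, with
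\[
 \|Ef\|_{\W^{\ell,p}(\IR^d)}\le C(d,p,k,\eps,\delta,\lambda)\,\|f\|_{\W^{\ell,p}(\Omega)}
 \qquad(f\in\W^{\ell,p}_D(\Omega)).
\]
\end{theorem}

Assumption~\ref{Ass} is the hypothesis of~\cite{BBHT} without the quasihyperbolic condition. Hence Theorem~\ref{Thm} contains the main result~\cite[Thm.~1.2]{BBHT}, and by Example~\ref{Ex} it is strictly more general. The case $D=\emptyset$ gives Jones' theorem for $p<\infty$. No extension or density theorem is used in the proof. We do not treat the supplementary results of~\cite{BBHT} on Lipschitz spaces and local estimates.

\subsection*{Outline of the article}
Section~\ref{Sec:setting} fixes the setting. Section~\ref{Sec:comparison} compares hypotheses and methods with earlier work and is not needed afterwards. The proof consists of a lemma on curves in Section~\ref{Sec:curves}, the construction and its estimate in Section~\ref{Sec:construction}, and a passage to the limit in Section~\ref{Sec:conclusion}.

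\subsection*{Notation}
Balls $\B(x,r)$ are open, and the distance to the empty set is $\infty$. The symbol $\PP_m$ stands for the polynomials of degree at most $m$, with $\PP_{-1}=\{0\}$. We collect the derivatives of order $j$ in $\nabla^jg$ and use the norm given by $\|g\|_{\W^{\ell,p}}^p=\sum_{j\le\ell}\|\nabla^jg\|_{\L^p}^p$. Constants implicit in $\lesssim$, and in phrases such as ``bounded overlap'', depend only on $d,p,k,\eps,\delta,\lambda$.

\section{Geometry and function spaces}\label{Sec:setting}

\subsection{Geometry}
Given an open set $\Omega\subseteq\IR^d$ and a closed set $D\subseteq\partial\Omega$, put
\[
 \Gamma\coloneqq\partial\Omega\setminus D,\qquad
 \rho\coloneqq\dist(\cdot,\Gamma),\qquad
 \Xi\coloneqq\IR^d\setminus\overline\Gamma=\{\rho>0\}.
\]
Note that $\Omega\subseteq\Xi$. We allow $\Gamma=\emptyset$, in which case $\rho\equiv\infty$.

\begin{assumption}\label{Ass}
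There are $\eps\in(0,1]$, $\delta\in(0,\infty]$, and $\lambda>0$ with the following properties. Any $a,b\in\Omega$ with $0<|a-b|<\delta$ are the endpoints of a rectifiable curve $\gamma$ in $\Xi$, called a \emph{cigar}, for which
\begin{align}
 \operatorname{length}(\gamma)&\le\eps^{-1}|a-b|,\tag{LC}\label{LC}\\
 \rho(\zeta)&\ge\eps\,\frac{|\zeta-a|\,|\zeta-b|}{|a-b|}\qquad(\zeta\in\gamma).\tag{CC}\label{CC}
\end{align}
In addition, every connected component $\Omega'$ of $\Omega$ whose boundary meets $\Gamma$ has
\begin{equation}
 \diam(\Omega')\ge\lambda\delta.\tag{DC}\label{DC}
\end{equation}
\end{assumption}

\subsection{Function spaces}

\begin{definition}
For $O=\Omega$ or $O=\IR^d$, let $\Cinf_D(O)$ consist of all $f\in\Cinf(O)$ with $\dist(\supp f,D)>0$. The closure of $\Cinf_D(O)\cap\W^{\ell,p}(O)$ in $\W^{\ell,p}(O)$ is denoted by $\W^{\ell,p}_D(O)$.
\end{definition}

Throughout, $u$ denotes the extension by zero to $\IR^d$ of a function $f$ on $\Omega$. A point of $\Xi\setminus\Omega$ lies in $D$ or outside $\overline\Omega$. If $f\in\Cinf_D(\Omega)\cap\W^{\ell,p}(\Omega)$, then $u$ vanishes near every such point, and therefore
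\begin{equation}\label{Eq:zero}
 u\in\Cinf(\Xi)\qquad\text{and}\qquad\|u\|_{\W^{\ell,p}(\Xi)}=\|f\|_{\W^{\ell,p}(\Omega)}.
\end{equation}
The task is thus to remove the singularity of $u$ on $\overline\Gamma$ without changing $u$ in $\Omega$.

\section{Comparison with earlier work and an example}\label{Sec:comparison}

\noindent Several ingredients of our proof are borrowed. Fitting polynomials at nearby interior places and comparing them along chains is the idea of Jones~\cite{Jones}. Our operators $T_n$ are close to the approximations on a uniform grid in~\cite[Sec.~4]{Jones} and~\cite[Sec.~7]{BBHT}. The use of~\eqref{Eq:zero}, and of chains that end where $u$ vanishes, comes from~\cite[Secs.~5--6]{BBHT}. Our recursion amounts to a partition of unity in the manner of Whitney~\cite{Whitney}, stopped at a finite scale. Extensions assembled scale by scale also occur in Rychkov's work on Lipschitz domains~\cite{Rychkov}.

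The savings are in two places. First, \cite[Secs.~4--6]{BBHT} uses two Whitney decompositions, a reflection between them, two kinds of chains, and separate estimates for three kinds of exterior cubes. We need one kind of chain and one local estimate. Second, that estimate applies to balls that meet $\Gamma$ as well. This removes the need for the density theorem~\cite[Sec.~7]{BBHT}, for the continuity argument across the boundary~\cite[Prop.~8.1]{BBHT}, and for the fact that $\Gamma$ is a null set~\cite[Lem.~5.1]{BBHT}.

As to the hypotheses, \cite[Assumption~2.1]{BBHT} adds to Assumption~\ref{Ass} the requirement that, for some $K>0$, the cigars satisfy
\begin{equation}
 \inf_{\zeta'\in\Omega}\mathrm{k}_\Xi(\zeta,\zeta')\le K\qquad(\zeta\in\gamma).\tag{QHD}\label{QHD}
\end{equation}
Here $\mathrm{k}_\Xi(\zeta,\zeta')$ is the infimum of $\int\rho^{-1}\,\mathrm{d}s$ over the curves in $\Xi$ from $\zeta$ to $\zeta'$. The interior cusps of~\cite[Ex.~3.7, 3.8]{BBHT}, which admit no bounded extension, do not conflict with Theorem~\ref{Thm}: in both of them, some arbitrarily close points cannot be joined in $\Xi$ subject to~\eqref{LC}. Exterior cusps, on the other hand, become admissible once~\eqref{QHD} is dropped.

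\begin{example}[Exterior cusp]\label{Ex}
Let $\Omega=\{x\in\IR^2:x_1>0,\ 0<x_2<x_1^2\}$ and $D=\{(t,t^2):t\ge0\}$. Assumption~\ref{Ass} holds with $\delta=\infty$, because $\Omega$ is connected and unbounded and we may use the cigars of the upper half-plane.

Condition~\eqref{QHD} fails for every choice of constants. Indeed, for small $t$, a cigar from $a=(t,t^2/2)$ to $(2t,t^2/2)$ contains a point $\zeta$ with $|\zeta-a|=t/2$, and then $\eps t/4\le\rho(\zeta)\le|\zeta|\le2t$. By~\cite[Lem.~2.1]{GP}, the bound $\mathrm{k}_\Xi(\zeta,\zeta')\le2K$ implies $\rho(\zeta')\ge e^{-2K}\rho(\zeta)$ and $|\zeta'-\zeta|\le e^{2K}\rho(\zeta)$. For $\zeta'\in\Omega$ this gives $e^{-2K}\eps t/4\le\rho(\zeta')\le|\zeta'|^2=O(t^2)$, which is false as $t\to0$. In~\cite[Sec.~9.2]{BBHT} such cusps are treated for $k=1$ by passing to a larger domain.
\end{example}

\section{Curves near the Neumann boundary}\label{Sec:curves}

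\noindent From now on Assumption~\ref{Ass} is in force. We fix the constants
\[
 M\coloneqq\frac{80}{\eps},\qquad L\coloneqq\frac{16M}{\eps},\qquad
 r_0\coloneqq\frac{\min(1,\delta,\lambda\delta)}{6M}.
\]
The assumption enters the proof only through the following lemma. The base point $w$ that it provides need not belong to $\Omega$, which is why we can do without~\eqref{QHD}.

\begin{lemma}\label{Lem:curves}
Let $0<r\le r_0$ and let $x\in\IR^d$ satisfy $\rho(x)<16r$. There is a point $w$ with
\[
 |w-x|<(M-3)r\qquad\text{and}\qquad\rho(w)\ge6r
\]
such that every point of $Y\coloneqq\{y\in\Omega\cap\B(x,3Mr):\rho(y)>r\}$ is joined to $w$ by a curve of length at most $12Mr/\eps$ on which $\rho\ge\eps r/3$.
\end{lemma}

\begin{proof}
Let $\zeta$ lie on a cigar with endpoints $a$ and $b$, and suppose that $|\zeta-a|\le|\zeta-b|$. Then
\begin{equation}\label{Eq:cigar}
 \rho(\zeta)\ge\frac\eps2|\zeta-a|\qquad\text{and}\qquad\rho(\zeta)\ge\frac\eps3\rho(a).
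\end{equation}
The first bound follows from~\eqref{CC} and $|a-b|\le2|\zeta-b|$. The second follows from the first and $\rho(a)\le\rho(\zeta)+|\zeta-a|$. Note also that any two distinct points of $\Omega\cap\B(x,3Mr)$ are joined by a cigar of length at most $6Mr/\eps$, since $6Mr\le\delta$.

\emph{Step 1: Choice of $w$.} Put $s\coloneqq12r/\eps$. As $D$ is closed, $\B(x,16r)\setminus D$ contains a ball centered on $\Gamma$. Pick $b_1\in\Omega$ in this ball and let $\Omega'$ be its component. The segment from $b_1$ to the center meets $\partial\Omega'$ at a point of $\partial\Omega\setminus D=\Gamma$. Hence $\diam(\Omega')\ge\lambda\delta>8s$ by~\eqref{DC}, and the connected set $\Omega'$ contains a point $b_2$ with $|b_1-b_2|=4s$. Both $b_1$ and $b_2$ lie in $\B(x,64r/\eps)$.

Fix $y_0\in Y$, or take $y_0\coloneqq b_1$ if $Y$ is empty. Choose $b\in\{b_1,b_2\}$ with $|b-y_0|\ge2s$. Follow a cigar from $y_0$ to $b$, and stop at the first point $w$ with $|w-b|=s$. Then $|w-x|<76r/\eps\le(M-3)r$. Since $|w-y_0|\ge s$, we get $\rho(w)\ge\eps s/2=6r$ from~\eqref{Eq:cigar}.

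\emph{Step 2: The curves.} Given $y\in Y$, go from $y$ to $y_0$ along a cigar (unless $y=y_0$), and continue to $w$ along the arc from Step~1. The total length is at most $12Mr/\eps$. For a point $\zeta$ of this curve, consider the nearer endpoint of the cigar it lies on. If this endpoint is $y$ or $y_0$, the second bound in~\eqref{Eq:cigar} gives $\rho(\zeta)\ge\eps r/3$. Otherwise it is $b$, we have $|\zeta-b|\ge s$, and the first bound gives $\rho(\zeta)\ge6r$.
\end{proof}

\section{Construction of the extension operator and layer estimates}\label{Sec:construction}

\noindent Let $0\le\ell\le k$ and $1\le p<\infty$. The operator will depend on $k$, but not on $\ell$ or $p$.

\subsection*{Polynomials and a Poincar\'e inequality}
For a ball $B$ and $g\in\L^1(B)$, let $P_Bg$ be the unique element of $\PP_k$ with $\int_B(g-P_Bg)\,q=0$ for all $q\in\PP_k$. The map $P_B$ is linear and fixes $\PP_k$. When a scale $r>0$ has been specified, we write
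\[
 [g]_B\coloneqq\sum_{j=0}^\ell r^{j-\ell}\|\nabla^jg\|_{\L^p(B)}.
\]

\begin{lemma}\label{Lem:poly}
Let $B,B'$ be balls with radii in $[\eps r/12,4r]$ and $\dist(B,B')\le2Lr$, and let $g\in\W^{\ell,p}(B)$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
 \item\label{P1} Some $q\in\PP_{\ell-1}$ satisfies $[g-q]_B\lesssim\|\nabla^\ell g\|_{\L^p(B)}$.
 \item\label{P2} Every $q\in\PP_k$ satisfies $[q]_{B'}\lesssim r^{-\ell}\|q\|_{\L^p(B)}\le[q]_B$.
 \item\label{P3} We have $[P_Bg]_{B'}\lesssim[g]_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
After translating and scaling, $B$ is the unit ball, $r$ is comparable to $1$, and $B'$ lies in a fixed ball. For~\ref{P1}, choose $q$ so that $\partial^\alpha(g-q)$ has mean zero on $B$ for all $|\alpha|<\ell$, and apply Poincar\'e's inequality repeatedly. Assertion~\ref{P2} holds because all norms on $\PP_k$ are equivalent. Finally, $P_Bg=\sum_ie_i\int_Bge_i$ for a real basis $(e_i)$ of $\PP_k$ that is orthonormal in $\L^2(B)$. So $P_B$ is bounded on $\L^p(B)$, and~\ref{P3} follows from~\ref{P2}.
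\end{proof}

Near a given point of $\Gamma$, one polynomial approximates $u$ on all balls of a given scale that meet $\Omega$ and keep away from $\Gamma$. The error is measured on
\[
 U(x,r)\coloneqq\B(x,Lr)\cap\{\rho>\eps r/6\}.
\]

\begin{lemma}\label{Lem:chain}
Let $r$, $x$, and $w$ be as in Lemma~\ref{Lem:curves}, and let $u\in\W^{\ell,p}(\Xi)$. There is $q\in\PP_{\ell-1}$ such that
\[
 [u-q]_B\lesssim\|\nabla^\ell u\|_{\L^p(U(x,r))}
\]
for every ball $B\subseteq\B(x,3Mr)\cap\{\rho>r\}$ that meets $\Omega$ and has radius in $[r,4r]$. If $u=0$ on $\B(w,r)$, then $q=0$.
\end{lemma}

\begin{proof}
Put $\sigma\coloneqq\eps r/6$ and let $q$ be the polynomial from~\ref{P1} for $u$ on $B_0\coloneqq\B(w,\sigma)$. It vanishes if $u=0$ on $B_0$.

A ball $B$ as in the statement contains some $y\in Y$. On the curve from Lemma~\ref{Lem:curves} choose points $w=\zeta_0,\dots,\zeta_N=y$ with $|\zeta_i-\zeta_{i+1}|<\sigma$ and $N\lesssim1$. Put $B_i\coloneqq\B(\zeta_i,\sigma)$ for $i\le N$, and $B_{N+1}\coloneqq B$. The curve stays in $\B(x,15Mr/\eps)\cap\{\rho\ge2\sigma\}$, so all these balls lie in $U(x,r)$. Since $B_{i+1}$ contains $\zeta_i$ and has radius at least $\sigma$, the intersection $B_i\cap B_{i+1}$ contains a ball $B_i'$ of radius $\sigma/2$.

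Let $q_i$ be the polynomial from~\ref{P1} for $u$ on $B_i$, with $q_0=q$. By~\ref{P2},
\[
 [q_{i+1}-q_i]_B\lesssim[q_{i+1}-q_i]_{B_i'}\le[u-q_{i+1}]_{B_{i+1}}+[u-q_i]_{B_i}
 \lesssim\|\nabla^\ell u\|_{\L^p(U(x,r))}.
\]
Sum over $i=0,\dots,N$ and add the bound for $[u-q_{N+1}]_B$ from~\ref{P1}.
\end{proof}

\subsection*{Construction of the extension operator}
For $n\ge0$ put $r_n\coloneqq2^{-n}r_0$ and $Z_n\coloneqq(r_n/d)\IZ^d$. Every point of $\IR^d$ is within distance $r_n/2$ of $Z_n$. Hence the translates and dilates of one suitable bump function give partitions of unity
\[
 \sum_{z\in Z_n}\varphi_{n,z}=1,\qquad\varphi_{n,z}\in\Cinf_c(\B(z,r_n)),\qquad
 |\nabla^j\varphi_{n,z}|\lesssim r_n^{-j}\quad(j\le k).
\]
Call $y\in\IR^d$ \emph{$n$-admissible} if $\rho(y)\ge3r_n$ and $\B(y,2r_n)$ meets $\Omega$. In this case $\rho>r_n$ on $\B(y,2r_n)$.

Let $X$ be the space of all $f\in\L^1_\loc(\Omega)$ whose zero extension $u$ is locally integrable in $\Xi$. It contains every $\L^p(\Omega)$. For $f\in X$ and $z\in Z_n$ we define $u_{n,z}$ according to three cases.
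\begin{enumerate}[label=(\alph*)]
 \item\label{Ca} If $z$ is $n$-admissible, put $B_{n,z}\coloneqq\B(z,2r_n)$ and $u_{n,z}\coloneqq u$.
 \item\label{Cb} If $z$ is not $n$-admissible but some point of $\B(z,Mr_n)$ is, fix one such point $z^*$, independently of $f$. Put $B_{n,z}\coloneqq\B(z^*,2r_n)$ and $u_{n,z}\coloneqq P_{B_{n,z}}u$.
 \item\label{Cc} If $\B(z,Mr_n)$ contains no $n$-admissible point, put $u_{n,z}\coloneqq0$.
\end{enumerate}
The approximation of $u$ at scale $r_n$ is the locally finite sum
\[
 T_nu\coloneqq\sum_{z\in Z_n}\varphi_{n,z}\,u_{n,z}.
\]

To combine the scales, put $V_0\coloneqq\IR^d$ and, for $n\ge1$,
\[
 V_n\coloneqq\{\rho<16r_n\},\qquad\chi_n\coloneqq\sum_{z\in Z_n,\ \rho(z)<9r_n}\varphi_{n,z}.
\]
Then $\chi_n=1$ on $V_{n+1}=\{\rho<8r_n\}$, the support of $\chi_n$ lies in $V_n$, and $|\nabla^j\chi_n|\lesssim r_n^{-j}$ for $j\le k$. Define recursively
\begin{equation}\label{Eq:recursion}
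 E_0f\coloneqq T_0u,\qquad E_nf\coloneqq\chi_n\,T_nu+(1-\chi_n)\,E_{n-1}f.
\end{equation}

\begin{lemma}\label{Lem:stages}
Let $f\in X$ and $N\ge n\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item\label{S1} $E_nf=T_nu$ on $V_{n+1}$.
 \item\label{S2} $E_Nf=E_nf$ in a neighborhood of $\IR^d\setminus V_{n+1}$.
 \item\label{S3} $E_nf=u$ on $G_n\coloneqq\{x:\rho(x)\ge4r_n,\ \dist(x,\Omega)<r_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~\ref{S1} is read off from~\eqref{Eq:recursion}. For~\ref{S2}, note that the supports of $\chi_{n+1},\dots,\chi_N$ are closed subsets of $\IR^d$ contained in $V_{n+1}$. For~\ref{S3}, let $x\in G_n$. Every $z$ with $\varphi_{n,z}(x)\ne0$ is $n$-admissible, so $T_nu(x)=u(x)$. This settles $n=0$. If $n\ge1$, then either $\rho(x)<8r_n$ and $\chi_n(x)=1$, or $x\in G_{n-1}$ and $E_{n-1}f(x)=u(x)$ by induction.
\end{proof}

By~\ref{S2}, the sequence $(E_nf(x))_n$ is eventually constant for each $x\in\Xi$. We set
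\[
 Ef\coloneqq\lim_{n\to\infty}E_nf\quad\text{on }\Xi,\qquad Ef\coloneqq0\quad\text{on }\overline\Gamma.
\]
This is linear in $f\in X$, and $Ef=f$ on $\Omega$ by~\ref{S3}. To obtain an extension operator on all of $\L^1_\loc(\Omega)$, let $E$ act as extension by zero on an algebraic complement of $X$. This choice plays no role below.

\subsection*{Estimates for the stages}
For $n\ge1$ consider the layer
\[
 S_n\coloneqq\{\eps r_n/6<\rho<(L+16)r_n\}.
\]

\begin{proposition}\label{Prop:layer}
Let $f\in\Cinf_D(\Omega)\cap\W^{\ell,p}(\Omega)$. Then all $E_nf$ are smooth on $\IR^d$, and
\[
 \|\nabla^\ell E_0f\|_{\L^p(\IR^d)}\lesssim\|u\|_{\W^{\ell,p}(\Xi)},\qquad
 \|\nabla^\ell E_nf\|_{\L^p(V_n)}\lesssim\|\nabla^\ell u\|_{\L^p(S_n)}\quad(n\ge1).
\]
\end{proposition}

\begin{proof}
Smoothness follows from~\eqref{Eq:zero}, because $\supp\varphi_{n,z}\subseteq\Xi$ in case~\ref{Ca} and $u_{n,z}$ is a polynomial otherwise.

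\emph{Step 1: The initial stage.} Take $r=r_0$. In cases~\ref{Ca} and~\ref{Cb}, the Leibniz rule and~\ref{P3} give
\[
 \|\nabla^\ell(\varphi_{0,z}u_{0,z})\|_{\L^p(\IR^d)}\lesssim[u_{0,z}]_{\B(z,r_0)}\lesssim[u]_{B_{0,z}}
 \lesssim\|u\|_{\W^{\ell,p}(\Xi\cap\B(z,(M+2)r_0))}.
\]
In case~\ref{Cc} the term is zero. The balls $\B(z,(M+2)r_0)$, $z\in Z_0$, have bounded overlap, so we obtain the first estimate by summing $p$-th powers.

\emph{Step 2: A local estimate for $n\ge1$.} Take $r=r_n$ and $x\in V_n$. We claim that
\begin{equation}\label{Eq:local}
 \|\nabla^\ell E_nf\|_{\L^p(V_n\cap\B(x,r))}\lesssim\|\nabla^\ell u\|_{\L^p(U(x,r))}.
\end{equation}
Let $w$ and $q$ be given by Lemmas~\ref{Lem:curves} and~\ref{Lem:chain}. On $V_n$ we have $E_{n-1}f=T_{n-1}u$ by Lemma~\ref{Lem:stages}\,\ref{S1}, and thus
\[
 E_nf-q=\chi_n\sum_{z\in Z_n}\varphi_{n,z}(u_{n,z}-q)+(1-\chi_n)\sum_{z\in Z_{n-1}}\varphi_{n-1,z}(u_{n-1,z}-q).
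\]
Since $\nabla^\ell q=0$, the Leibniz rule yields
\[
 \|\nabla^\ell E_nf\|_{\L^p(V_n\cap\B(x,r))}\lesssim\sum_{m=n-1}^{n}\ \sum_{z\in Z_m\cap\B(x,3r)}[u_{m,z}-q]_{\B(z,r_m)}.
\]
The number of terms is bounded. Fix one of them, and keep in mind that $r\le r_m\le2r$.

In cases~\ref{Ca} and~\ref{Cb}, the ball $B\coloneqq B_{m,z}$ has radius $2r$ or $4r$, meets $\Omega$, and lies in $\B(x,(2M+7)r)\cap\{\rho>r\}$. So Lemma~\ref{Lem:chain} applies to it. In case~\ref{Ca} we have $u_{m,z}-q=u-q$ and $\B(z,r_m)\subseteq B$. In case~\ref{Cb} we have $u_{m,z}-q=P_B(u-q)$ and can use~\ref{P3}. Either way,
\[
 [u_{m,z}-q]_{\B(z,r_m)}\lesssim[u-q]_B\lesssim\|\nabla^\ell u\|_{\L^p(U(x,r))}.
\]

In case~\ref{Cc}, the point $w$ is not $m$-admissible, because $|w-z|<Mr\le Mr_m$. As $\rho(w)\ge6r\ge3r_m$, this means that $\B(w,2r_m)$ misses $\Omega$. Hence $u=0$ on $\B(w,r)$, so $q=0=u_{m,z}$ and the term vanishes. This proves~\eqref{Eq:local}.

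\emph{Step 3: Summation.} Let $x$ run through a maximal subset of $V_n$ whose points have mutual distance at least $r$. The balls $\B(x,r)$ cover $V_n$, while the sets $U(x,r)$ lie in $S_n$ and have bounded overlap. Summing the $p$-th powers of~\eqref{Eq:local} gives the second estimate.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{Thm}}\label{Sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm}]
In the first two steps, let $f\in\Cinf_D(\Omega)\cap\W^{\ell,p}(\Omega)$.

\emph{Step 1: Convergence and boundedness.} Put $a_n\coloneqq\|E_nf\|^p_{\W^{\ell,p}(V_n)}$. The layers $S_n\subseteq\Xi$ have bounded overlap, since $r_n$ decays geometrically. Proposition~\ref{Prop:layer}, applied to each of the orders $0,\dots,\ell$, and~\eqref{Eq:zero} therefore give
\begin{equation}\label{Eq:sum}
 \sum_{n\ge0}a_n\lesssim\|f\|^p_{\W^{\ell,p}(\Omega)}.
\end{equation}
For $N\ge m$, split $V_m$ into $V_N$ and the sets $V_n\setminus V_{n+1}$ with $m\le n<N$. Near $V_n\setminus V_{n+1}$ we have $E_Nf=E_nf$ by Lemma~\ref{Lem:stages}\,\ref{S2}. Hence
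\begin{equation}\label{Eq:tail}
 \|E_Nf\|^p_{\W^{\ell,p}(V_m)}\le\sum_{n\ge m}a_n\qquad(N\ge m).
\end{equation}
For $m=0$ this shows $\|E_Nf\|_{\W^{\ell,p}(\IR^d)}\lesssim\|f\|_{\W^{\ell,p}(\Omega)}$. Moreover, $E_Nf-E_mf$ is supported in $V_m$, so~\eqref{Eq:tail} also shows
\[
 \|E_Nf-E_mf\|_{\W^{\ell,p}(\IR^d)}\le2\Big(\sum_{n\ge m}a_n\Big)^{1/p}.
\]
By~\eqref{Eq:sum}, the sequence $(E_nf)_n$ thus converges in $\W^{\ell,p}(\IR^d)$. Its limit equals $Ef$ almost everywhere on $\Xi$. It vanishes almost everywhere on $\overline\Gamma$, because $\|E_nf\|^p_{\L^p(\overline\Gamma)}\le a_n\to0$. So the limit is $Ef$, and
\begin{equation}\label{Eq:bound}
 \|Ef\|_{\W^{\ell,p}(\IR^d)}\lesssim\|f\|_{\W^{\ell,p}(\Omega)}.
\end{equation}

\emph{Step 2: The Dirichlet condition.} Let $n$ be so large that $(M+4)r_n\le\dist(\supp f,D)$, and let $\dist(x,D)<r_n$. Then $u=0$ on $\B(x,(M+3)r_n)$. This ball contains every $B_{n,z}$ with $\varphi_{n,z}(x)\ne0$, so $T_nu(x)=0=u(x)$. Since $D\subseteq\overline\Omega$, the point $x$ lies in $V_{n+1}$ or in $G_n$. In both cases Lemma~\ref{Lem:stages} gives $E_nf(x)=0$. Hence $E_nf\in\Cinf_D(\IR^d)$ for all large $n$, and $Ef\in\W^{\ell,p}_D(\IR^d)$ by Step~1.

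\emph{Step 3: General $f$.} By definition, any $f\in\W^{\ell,p}_D(\Omega)$ is the limit in $\W^{\ell,p}(\Omega)$ of functions $f_i\in\Cinf_D(\Omega)\cap\W^{\ell,p}(\Omega)$. We may assume that $f_i\to f$ almost everywhere as well. By~\eqref{Eq:bound} and Step~2, $(Ef_i)_i$ converges in $\W^{\ell,p}_D(\IR^d)$. For fixed $x$, the value $Ef(x)$ is a finite linear combination of $u(x)$ and of values $(P_Bu)(x)$, with balls and coefficients independent of $f$. The values $(P_Bu)(x)$ depend continuously on $f\in\L^p(\Omega)$, so $Ef_i\to Ef$ almost everywhere. Therefore $Ef$ belongs to $\W^{\ell,p}_D(\IR^d)$ and satisfies~\eqref{Eq:bound}.
\end{proof}

\begin{remark}
Since $Ef\in\W^{\ell,p}_D(\IR^d)$, the restrictions of functions in $\Cinf_D(\IR^d)\cap\W^{\ell,p}(\IR^d)$ are dense in $\W^{\ell,p}_D(\Omega)$. This density, an ingredient of the proofs in~\cite{Jones} and~\cite{BBHT}, is here a consequence of the theorem.
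\end{remark}

\end{document}
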